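\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{A Tight Bound for Approximating Threshold Functions \\ with Small Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how well a linear threshold function can be approximated, under a worst-case distribution on the Boolean cube, by a threshold function with smaller weights. For polynomially bounded weights, the best advantage over random guessing that can be guaranteed is $n^{-3/2}$, up to a factor of $\log n$.

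More precisely, suppose that the target has $L$-bit weights and the approximator has $B$-bit weights. Then the optimal advantage is $\Theta(B/(L\sqrt{n}))$ whenever $10\log n\le B\le L/4$ and $L\le cn$, where $c>0$ is a constant. The hard target is explicit. Our construction also shows that every threshold function is a majority of $O(n^{5/2})$ threshold functions with polynomially bounded weights.

Goldmann, H\aa stad and Razborov showed in 1992 that the advantage is at least inverse polynomial, but the right exponent was not known. The best earlier bound that we know for the depth-two simulation is $\tilde O(n^5)$ gates.

The impossibility proof is Fourier-analytic. A small-weight gate can track the low-order bits of a large weighted sum only at certain frequencies, and a packing argument in the style of Hal\'asz shows that these frequencies have density $O(1/\sqrt n)$.
\end{abstract}

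\section{Introduction}

A long-standing theme in the study of \emph{threshold circuits} is the cost of large weights. A linear threshold function outputs the sign of a weighted sum of its $n$ Boolean inputs. Its weights can always be taken to be integers of $O(n\log n)$ bits~\cite{MTT}, and some functions need this many bits~\cite{Hastad}. In many applications, however, one has to work with weights of $O(\log n)$ bits. Such gates can be built from unweighted majority gates, and they are much easier to handle in lower bound proofs and in learning algorithms.

The main link between the two kinds of gate is a theorem of Goldmann, H\aa stad and Razborov~\cite{GHR}. It says that every threshold function is a majority of polynomially many threshold functions with polynomially bounded weights. By averaging and minimax, this is equivalent to a statement about approximation: under \emph{every} distribution on the inputs, some small-weight threshold function predicts the given one with inverse polynomial advantage.

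Which polynomial is the right one? The answer is also the best margin that the output gate of a depth-two simulation can have, and it measures how much of a linear classifier can survive when its weights are given low precision. We answer this question, and we find the whole trade-off between precision and advantage. The statements need two definitions.\footnote{Logarithms are to base $2$ unless written $\ln$. All constants hidden by asymptotic notation are absolute.}

\begin{definition}[$B$-bit threshold functions]
A function $f:\cube\to\{-1,1\}$ is a \emph{$B$-bit threshold function} if there are integers $w_0,\ldots,w_n$ with $\sum_{i=0}^n|w_i|\le 2^B$ such that, for every $x\in\cube$, the number $w_0+\sum_{i=1}^n w_ix_i$ is nonzero and has sign $f(x)$.
\end{definition}

This class is closed under negation and contains the two constant functions.

\begin{definition}[Optimal advantage]
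Let
\[
\adv(n,L,B)=\min_f\ \min_\mu\ \max_h\ \E_{x\sim\mu}[f(x)h(x)],
\]
where $f$ ranges over $L$-bit threshold functions, $\mu$ over distributions on $\cube$, and $h$ over $B$-bit threshold functions. We write $\adv(n,B)$ for the same quantity when $f$ ranges over all threshold functions on $n$ variables.
\end{definition}

Thus $(1+\adv(n,L,B))/2$ is the best accuracy that $B$-bit weights can guarantee on data labelled by an $L$-bit threshold function.

\begin{remark}
\label{rem:L}
By~\cite{MTT}, $\adv(n,B)=\adv(n,L,B)$ for some $L=O(n\log n)$. In particular, nothing is lost by assuming $L\le n^2$.
\end{remark}

Our main result determines $\adv(n,L,B)$ up to a constant factor.

\begin{theorem}
\label{thm:main}
There is a constant $c>0$ such that the following holds for all large enough $n$. Let $B$ and $L$ be integers with $10\log n\le B\le L/4$ and $L\le n^2$.
\begin{enumerate}
\item We have $\adv(n,L,B)\ge B/(250L\sqrt n)$.
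\item If $L\le cn$, then $\adv(n,L,B)=O(B/(L\sqrt n))$. The weights of a function $f$ that witnesses this bound can be computed in time polynomial in $n$.
\end{enumerate}
\end{theorem}

Applying the first part with $L=O(n\log n)$ and the second with $L=\lfloor cn\rfloor$ gives the exponent for arbitrary threshold functions.

\begin{corollary}
\label{cor:main}
For $10\log n\le B\le cn/5$,
\[
\Omega\left(\frac{B}{n^{3/2}\log n}\right)\ \le\ \adv(n,B)\ \le\ O\left(\frac{B}{n^{3/2}}\right).
\]
\end{corollary}

For polynomially bounded weights, the optimal advantage therefore lies between $\Omega(n^{-3/2})$ and $O(n^{-3/2}\log n)$. At the other end of the range, even weights of size $2^{cn/5}$ guarantee an advantage of only $O(1/\sqrt n)$.

The same arguments give bounds for exact computation in depth two.

\begin{definition}[Depth-two simulation]
A \emph{$B$-bit simulation of size $s$} of a function $f$ is a list $h_1,\ldots,h_s$ of $B$-bit threshold functions such that $f(x)\sum_j h_j(x)>0$ for every $x\in\cube$.\footnote{Repetitions are allowed and are counted. Equivalently, the output gate may have integer weights, and $s$ is the sum of their absolute values.}
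\end{definition}

\begin{theorem}
\label{thm:circuit}
Let $n,B,L,c$ be as in Theorem~\ref{thm:main}. Every $L$-bit threshold function has a $B$-bit simulation of size $O(n^{3/2}L/B)$. If $L\le cn$, then some $L$-bit threshold function has no $B$-bit simulation of size less than $\Omega(\sqrt n\,L/B)$.

In particular, with $B=\lceil 10\log n\rceil$, size $O(n^{5/2})$ suffices for every threshold function, and size $\Omega(n^{3/2}/\log n)$ is necessary for some.
\end{theorem}

Two gaps remain. Theorem~\ref{thm:main} is tight up to a constant only for $L\le cn$, which accounts for the factor $\log n$ in Corollary~\ref{cor:main}. Also, the two bounds in Theorem~\ref{thm:circuit} differ by a factor of $n$, so we do not determine the optimal \emph{size} of a simulation.

\paragraph{Previous work.} Siu and Bruck~\cite{SB} simulated one large-weight gate by a small-weight circuit of polynomial size and depth three. Goldmann, H\aa stad and Razborov~\cite{GHR} reduced the depth to two by a probabilistic argument. Goldmann and Karpinski~\cite{GK} gave an explicit construction, and Hofmeister~\cite{Hof} gave a simpler and smaller one. The smallest simulation we know of is due to Amano and Maruoka~\cite{AM} and has $\tilde O(n^5)$ gates. Their circuits are explicit, while ours are sampled at random. Each of these depth-two simulations gives an inverse polynomial lower bound on the advantage, by the discriminator lemma of Hajnal et al.~\cite{HMPST}.

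Under the uniform distribution the situation is very different. Servedio~\cite{Ser} proved that polynomially bounded weights achieve any constant error, and asked what happens under other distributions. The dependence on the error was improved in~\cite{DS,DDFS}, and Diakonikolas and Servedio~\cite{DS} extended the result to biased product distributions and to distributions with enough independence. For arbitrary distributions no such result is possible. Feldman and Xiao~\cite{FX} showed that a class which approximates every threshold function within error $1/4$ under every distribution must have $2^{\Omega(n^2)}$ members, and there are only $2^{O(n\log n)}$ threshold functions with polynomially bounded weights. We know of no earlier bound on the advantage that is polynomially smaller than $1/n$.

Our proofs use several known ideas. The positive result follows~\cite{GHR} in choosing a scale and testing the weighted sum modulo a small number. What we add is a randomized choice of the residues. For the negative result we use weights of the kind introduced by Sherstov~\cite{She13,She21} for lower bounds on rational approximation. We also use the kernel $1/t$, familiar from margin bounds for the greater-than matrix~\cite{FSSS}, and a level-set argument of the kind that Hal\'asz~\cite{Hal} used to prove anti-concentration.

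\subsection{Proof outline.}
Write $f(x)=\sgn(t(x))$, where $t(x)$ is the weighted sum. The bound $B/(L\sqrt n)$ is a product of two losses, $B/L$ and $1/\sqrt n$, and both halves of the proof treat them separately.

\subsubsection*{Finding an approximator.}
The leading bit of $t(x)$ can be in any of $L$ positions. A gate with $B$-bit weights can inspect only about $B$ of them, so we guess which ones. This costs the factor $B/L$. Formally, we pick a random scale $\alpha$ and reduce the scaled weights $\alpha w_i$ modulo $1$. The resulting linear form needs little precision, and its value equals $\alpha t(x)$ \emph{up to an unknown integer}.

A threshold gate cannot reduce modulo $1$, so we must guess this integer too. A priori it has about $n$ possible values. However, each weight $\alpha w_i$ has two representatives in $[-1,1)$, and we can choose between them at random so that the mean is zero. For each fixed input, the unknown integer is then $O(\sqrt n)$ with good probability. This costs the factor $1/\sqrt n$.

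\subsubsection*{Ruling out better approximators.}
We choose the weights $w$ so that, modulo $1$, the multiples $\alpha w$ behave like the words of an error-correcting code. The hard distribution puts mass proportional to $1/|t(x)|$ on an input $x$, so that it is spread evenly over $\Omega(L)$ scales.

Let $h$ be a gate with weight vector $r$. We expand the sign function defining $h$ as an integral over frequencies $\theta$, with amplitude about $1/\theta$. A frequency contributes to the correlation with $f$ only if it \emph{resonates}, which means that $\theta r$ is within distance $O(1)$ of some codeword $\alpha w$ modulo $1$. There are $O(B)$ dyadic ranges of frequencies, and bounding each one trivially gives a correlation of $O(B/L)$.

To gain a further $\sqrt n$, we look at the distance $D(\theta)$ from $\theta r$ to the code. This function is continuous and subadditive. Let $\theta^*$ be the first frequency at which it reaches a small constant times $\sqrt n$.

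\paragraph{Below $\theta^*$.} The nearest codeword cannot jump, so it stays close to zero. Codewords close to zero see only the leading bits of $t(x)$, and these carry no information under our distribution.

\paragraph{Above $\theta^*$.} On its way up, $D$ has taken $\Omega(\sqrt n)$ well-separated values. Shifting the resonant set by the corresponding frequencies gives $\Omega(\sqrt n)$ disjoint copies of it. Hence the resonant set has density $O(1/\sqrt n)$.

\section{A result of Sherstov~\cite{She21}}
\label{sec:weights}

\begin{definition}[Distance to the integers]
For $z\in\mathbb{R}$, let $\|z\|$ be the distance from $z$ to $\mathbb{Z}$. For $v\in\mathbb{R}^n$, let $\|v\|=(\sum_i\|v_i\|^2)^{1/2}$ be the Euclidean distance from $v$ to $\mathbb{Z}^n$.
\end{definition}

We have $\|-v\|=\|v\|$, $\|u+v\|\le\|u\|+\|v\|$ and $\|v\|\le\sum_i|v_i|$. The weights of our hard function come from the following construction of Sherstov~\cite[Section 3.3]{She21}, which builds on work of Ajtai et al.~\cite{AIKPS}.

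\begin{theorem}
\label{thm:She}
There are a constant $C_0$ and an algorithm which, given an integer $Q\ge2$, runs in time polynomial in $\log Q$ and outputs integers $z_1,\ldots,z_m\in\{0,\ldots,Q-1\}$ with $1\le m\le C_0\log Q$ such that
\[
\Big|\frac1m\sum_{j=1}^m e^{2\pi i kz_j/Q}\Big|\le\frac12\qquad\text{for every integer $k$ not divisible by $Q$.}
\]
\end{theorem}

\begin{remark}
The algorithm is needed only for the claim of explicitness in Theorem~\ref{thm:main}. For existence, take $m=\lceil18\ln(5Q)\rceil$ independent uniform residues. For each $k$, Hoeffding's inequality shows that the real part and the imaginary part of the average each exceed $1/3$ in absolute value with probability at most $2e^{-m/18}$. A union bound over $k$ completes the argument.
\end{remark}

Theorem~\ref{thm:She} controls the multiples of $1/Q$. We need a version for all real multipliers.

\begin{corollary}
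\label{cor:weights}
Let $n\ge8$ and $Q\ge2$ satisfy $C_0\log Q\le n/4$, and put $\rho=\sqrt n/112$. In time polynomial in $n$ one can find $w\in\{0,\ldots,Q\}^n$ such that $\sum_iw_i$ is odd and
\begin{equation}
\label{eq:code}
\|\alpha w\|\ \ge\ 4\rho\cdot\min\{1,\ Q\|\alpha\|\}\qquad\text{for all }\alpha\in\mathbb{R}.
\end{equation}
\end{corollary}

\begin{proof}
Repeat the list $z_1,\ldots,z_m$ exactly $\lfloor n/(2m)\rfloor$ times. This fills $m'$ coordinates of $w$, where $n/4\le m'\le n/2$. Set $\lceil n/4\rceil$ further coordinates to $Q$. Set one more coordinate to $0$ or $1$ so that the sum is odd, and set any others to $0$.

Write $\alpha=(k+\beta)/Q$ with $k\in\mathbb{Z}$ and $|\beta|\le1/2$. The coordinates equal to $Q$ show that
\begin{equation}
\label{eq:beta}
\|\alpha w\|\ge|\beta|\sqrt n/2.
\end{equation}
If $Q$ divides $k$, then $Q\|\alpha\|=|\beta|$, and (\ref{eq:code}) follows.

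Otherwise it suffices to show that $\|\alpha w\|\ge\sqrt n/28=4\rho$. If $|\beta|\ge1/14$, this is immediate from (\ref{eq:beta}), so assume $|\beta|<1/14$. The average of $1-\cos(2\pi kz_j/Q)$ over $j$ is at least $1/2$. Since $1-\cos(2\pi y)\le2\pi^2\|y\|^2$, the average of $\|kz_j/Q\|^2$ is at least $1/(4\pi^2)>1/49$. Also $|\beta z_j/Q|\le|\beta|$. The triangle inequality on the first $m'$ coordinates now gives
\[
\|\alpha w\|\ge\sqrt{m'}\,(1/7-|\beta|)\ge\sqrt n/28.\qedhere
\]
\end{proof}

\section{The approximation algorithm}
\label{sec:upper}

This section proves the first part of Theorem~\ref{thm:main} and the upper bound in Theorem~\ref{thm:circuit}. Both come from one sampling procedure. It outputs a function $H:\cube\to\{-1,0,1\}$ that usually abstains, but is likely to agree with $f$ when it does not.

Put $x_0=1$, and let $f(x)=\sgn(t(x))$, where $t(x)=\sum_{i=0}^nw_ix_i$ and $\sum_i|w_i|\le2^L$. Then $1\le|t(x)|\le2^L$ for all $x$. Set
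\[
T=2^{\lfloor B/2\rfloor},\qquad M=n^3T,\qquad K=\lceil2\sqrt n\rceil+1.
\]
Since $B\ge10\log n$ and $n$ is large, we have $T\ge2n$, $M\le2^B$ and $2K+1\le5\sqrt n$.

\medskip
\noindent Algorithm $\mc{A}$
\begin{enumerate}
\item Choose $j$ uniformly from $\{0,\ldots,2L-1\}$, and then $\alpha$ uniformly from $[2^{-j},2^{1-j})$.
\item For each $i\in\{0,\ldots,n\}$, independently:
\begin{enumerate}
\item Let $a_i$ be an integer nearest to $M\alpha w_i$, and let $\bar a_i\in\{0,\ldots,M-1\}$ be its residue modulo $M$.
\item Set $r_i=\bar a_i-M$ with probability $\bar a_i/M$, and set $r_i=\bar a_i$ otherwise.
\end{enumerate}
\item Choose $k$ uniformly from $\{-K,\ldots,K\}$, and let $y(x)=\sum_{i=0}^nr_ix_i-kM$.
\item Output the function $H$ that equals $\sgn(y(x))$ if $n<|y(x)|\le T$, and equals $0$ otherwise.
\end{enumerate}

\begin{lemma}
\label{lem:sample}
Every output of $\mc{A}$ has the form $H=\frac12(h_1+h_2+h_3+h_4)$, where the $h_i$ are $B$-bit threshold functions. For each $x\in\cube$, the probabilities $p=\Pr[H(x)=f(x)]$ and $q=\Pr[H(x)=-f(x)]$ satisfy
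\[
p\ge\frac{B}{80L\sqrt n}\qquad\text{and}\qquad q\le\frac p4.
\]
\end{lemma}

\begin{proof}
\textbf{Size of the weights.} Since $y=y(x)$ is an integer, checking each range of $y$ shows that
\[
2H=\sgn(2y-2n-1)+\sgn(2y+2n+1)-\sgn(2y-2T-1)-\sgn(2y+2T+1).
\]
The four arguments are odd, so they never vanish. In each of them, the absolute values of the coefficients sum to at most
\[
2(n+1)M+2KM+2T+1\le8n^4T\le2^B.
\]

\paragraph{Probability of a correct answer.} Fix $x$, and abbreviate $t=t(x)$, $s=\sum_ia_ix_i$ and $R=\sum_ir_ix_i$. Then
\begin{equation}
\label{eq:round}
|s-M\alpha t|\le n\qquad\text{and}\qquad y\equiv R\equiv s\pmod M.
\end{equation}
Call $j$ \emph{good} if $4M|t|/T\le2^j<M|t|/(2n)$. The number of good integers is at least $\log(T/(8n))-1\ge B/4$. All of them lie in $\{0,\ldots,2L-1\}$, because $4M|t|/T\ge1$ and $M|t|\le2^{2L}$. So $j$ is good with probability at least $B/(8L)$.

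Condition on a good $j$ and on $\alpha$. Then $2n<M\alpha|t|\le T/2$, so by (\ref{eq:round}) we have $n<|s|\le T$ and $\sgn(s)=f(x)$. The $n+1$ variables $r_ix_i$ are independent, have mean zero, and each lie in an interval of length $M$. By Hoeffding's inequality,
\[
\Pr\big[|R|>2M\sqrt n\big]\le2e^{-8n/(n+1)}<1/2.
\]
If $|R|\le2M\sqrt n$, then the integer $(R-s)/M$ has absolute value at most $K$. With probability $1/(2K+1)$ it equals $k$, and then $y=s$ and $H(x)=f(x)$. Hence
\begin{equation}
\label{eq:p}
p\ge\frac{B}{16L(2K+1)}\ge\frac{B}{80L\sqrt n}.
\end{equation}

\paragraph{Probability of a wrong answer.} Condition on $j$, and put $v=2^{-j}|t|$. Then $\alpha|t|$ is uniform on $[v,2v)$.

Suppose that $v\le1/4$ and $H(x)\neq0$. Then $|y-s|\le T+M/2+n<M$, so $y=s$ by (\ref{eq:round}). Now $|s|>n$ and $|s-M\alpha t|\le n$, so $s$ has the sign of $t$. No error occurs in this case.

Suppose that $v>1/4$. By (\ref{eq:round}), $H(x)\ne0$ implies $\|\alpha t\|\le(T+n)/M\le2/n^3$. At most $v+2$ integers lie within distance $2/n^3$ of $[v,2v)$. So this event has probability at most $4(v+2)/(vn^3)\le36/n^3$. Moreover, once $\alpha$ and the $r_i$ are fixed, at most one value of $k$ gives $H(x)\ne0$, because $2T<M$. Therefore
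\[
q\le\frac{36}{n^3(2K+1)}.
\]
Comparing this with (\ref{eq:p}) and using $L\le n^2$, we get $q/p\le576/n\le1/4$.
\end{proof}

\paragraph{The advantage.} Run $\mc{A}$, and let $h$ be a uniformly random one of $h_1,\ldots,h_4$. For every $x$,
\[
\E_h[f(x)h(x)]=\frac{p-q}{2}\ge\frac{3p}{8}\ge\frac{B}{250L\sqrt n}.
\]
Averaging over $x\sim\mu$ shows that, for any distribution $\mu$, some outcome $h$ has at least this correlation with $f$. This proves the first part of Theorem~\ref{thm:main}.

\paragraph{The circuit.} Let $H_1,\ldots,H_m$ be the outputs of $m=\lceil240n^{3/2}L/B\rceil$ independent runs of $\mc{A}$. For each fixed $x$ we have $mp\ge3n$ and $\E[2^{-f(x)H_i(x)}]=1-p/2+q\le1-p/4$. By Markov's inequality,
\[
\Pr\Big[f(x)\sum_{i=1}^mH_i(x)\le0\Big]\le(1-p/4)^m\le e^{-3n/4}<2^{-n}.
\]
So with positive probability the sum has the correct sign at all $2^n$ inputs. The $4m$ threshold functions that make up the $H_i$ then form a $B$-bit simulation of $f$. This proves the upper bound in Theorem~\ref{thm:circuit}.

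\section{The matching bound}
\label{sec:lower}

We now prove the second part of Theorem~\ref{thm:main}. Throughout this section, $\E_x$ and $\Pr_x$ refer to the uniform distribution on $\cube$, and $e(z)$ stands for $e^{i\pi z}$. For $v\in\mathbb{R}^n$, let
\[
\chi(v)=\E_x[e(v\cdot x)]=\prod_{i=1}^n\cos(\pi v_i).
\]
Since $|\cos(\pi z)|\le e^{-\|z\|^2}$, we have
\begin{equation}
\label{eq:chi}
|\chi(v)|\le e^{-\|v\|^2}.
\end{equation}

\paragraph{Outline of the argument.} The correlation of $f$ with a gate $h$ will be a ratio. Section~\ref{sec:dist} defines the hard distribution and bounds the denominator from below. Section~\ref{sec:fourier} bounds the numerator by an integral over the frequencies of $h$. Sections~\ref{sec:low} and~\ref{sec:high} handle the low and the high frequencies, and Section~\ref{sec:together} collects the estimates.

\paragraph{Parameter setting.} Let $c=\min\{1/(2C_0),\,112^{-2}\}$, and assume $10\log n\le B\le L/4$ and $L\le cn$. Set
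\[
Q=2^{\lfloor L/2\rfloor},\qquad W=2^B,\qquad N=\left\lfloor\frac{Q}{nW}\right\rfloor,\qquad\rho=\frac{\sqrt n}{112}.
\]
For large $n$, these choices give
\begin{equation}
\label{eq:params}
\rho\ge1,\qquad n\le Q\le2^L/n,\qquad\ln N\ge L/8,\qquad e^{-\rho^2}\le Q^{-2}.
\end{equation}
They also give $C_0\log Q\le n/4$, so Corollary~\ref{cor:weights} provides a vector $w$. We will use (\ref{eq:code}) mostly in the following form:
\begin{equation}
\label{eq:decode}
\text{if }\|\alpha w\|<4\rho,\text{ then }\|\alpha\|\le\frac{\|\alpha w\|}{4\rho Q}<\frac1Q.
\end{equation}

\subsection{The hard function and distribution}
\label{sec:dist}

Let $f(x)=\sgn(w\cdot x)$. The number $w\cdot x$ is always odd, and $\sum_iw_i\le nQ\le2^L$. So $f$ is an $L$-bit threshold function. For an integer $t$, let
\[
\phi(t)=\begin{cases}1/t&\text{if $t$ is odd and $|t|\le N$,}\\0&\text{otherwise.}\end{cases}
\]
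Put $Z=\E_x|\phi(w\cdot x)|$; the next lemma shows that $Z>0$. The hard distribution is $\mu(x)=|\phi(w\cdot x)|/(2^nZ)$. For every function $h$,
\begin{equation}
\label{eq:ratio}
\E_{x\sim\mu}[f(x)h(x)]=\frac{\E_x[h(x)\phi(w\cdot x)]}{Z}.
\end{equation}
If $t$ is odd, then $w\cdot x-t$ is even, and hence
\begin{equation}
\label{eq:delta}
\mathbf{1}[w\cdot x=t]=\int_{-1/2}^{1/2}e\big(\alpha(w\cdot x-t)\big)\,d\alpha.
\end{equation}

\begin{lemma}
\label{lem:Z}
$Z\ge L/(56Q\sqrt n)$.
\end{lemma}

\begin{proof}
Fix an odd $t$ with $|t|\le N$. As $\chi$ is real and even, (\ref{eq:delta}) gives
\[
\Pr_x[w\cdot x=t]=\int_{-1/2}^{1/2}\chi(\alpha w)\cos(\pi\alpha t)\,d\alpha.
\]
For $|\alpha|\le1/(2Q)$, every factor of $\chi(\alpha w)$ is nonnegative, and $\cos(\pi\alpha t)\ge1/2$. On the smaller range $|\alpha|\le1/(\pi Q\sqrt n)$, every factor is at least $1-1/(2n)$, so $\chi(\alpha w)\ge1/2$. The range $|\alpha|\le1/(2Q)$ therefore contributes at least $1/(2\pi Q\sqrt n)$.

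For the remaining $\alpha$, (\ref{eq:code}) gives $\|\alpha w\|\ge2\rho$. By (\ref{eq:chi}) and (\ref{eq:params}), their contribution has absolute value at most $e^{-4\rho^2}\le Q^{-8}$. Hence $\Pr_x[w\cdot x=t]\ge1/(7Q\sqrt n)$. Finally, $\sum_t|\phi(t)|\ge\ln N\ge L/8$.
\end{proof}

\subsection{Expanding the correlation}
\label{sec:fourier}

Fix a $B$-bit threshold function $h(x)=\sgn(r_0+r\cdot x)$, where $r\in\mathbb{Z}^n$ and $|r_0|+\sum_i|r_i|\le W$. We expand both factors in the numerator of (\ref{eq:ratio}).

First, by (\ref{eq:delta}),
\[
\phi(w\cdot x)=\int_{-1/2}^{1/2}\hat\phi(\alpha)\,e(\alpha w\cdot x)\,d\alpha,\qquad\text{where}\quad\hat\phi(\alpha)=-2i\sum_{\substack{1\le t\le N\\ t\text{ odd}}}\frac{\sin(\pi\alpha t)}{t}.
\]
It is classical that $|\sum_{t=1}^m\sin(ty)/t|\le2$ for all $m$ and $y$. Subtracting the even terms gives the first of the following bounds, and $|\sin y|\le|y|$ gives the second:
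\begin{equation}
\label{eq:phihat}
|\hat\phi(\alpha)|\le6,\qquad|\hat\phi(\alpha)|\le2\pi N|\alpha|.
\end{equation}

Second, for every nonzero integer $y$ with $|y|\le W$,
\[
\sgn(y)=\int_{-1}^1\kappa(\theta)\,e(\theta y)\,d\theta,\qquad\text{where}\quad\kappa(\theta)=-i\sum_{u=1}^W\sin(\pi\theta u).
\]
Summing the geometric series shows that $|\kappa(\theta)|\le1/|\sin(\pi\theta/2)|$. Hence $|\kappa(\theta)|\le\min\{W,1/|\theta|\}$ on $[-1,1]$.

Multiply the two expansions, average over $x$, and apply (\ref{eq:chi}). Using the symmetry $(\alpha,\theta)\mapsto(-\alpha,-\theta)$, we obtain
\begin{equation}
\label{eq:num}
\big|\E_x[h(x)\phi(w\cdot x)]\big|\le2\int_0^1\min\{W,1/\theta\}\,I(\theta)\,d\theta,
\end{equation}
where
\[
I(\theta)=\int_{-1/2}^{1/2}|\hat\phi(\alpha)|\,e^{-\|\alpha w+\theta r\|^2}\,d\alpha.
\]

\begin{definition}[Distance to resonance]
For $\theta\in\mathbb{R}$, let $D(\theta)=\min_{\alpha\in\mathbb{R}}\|\alpha w+\theta r\|$. Let $m(\theta)$ be the supremum of $|\hat\phi(\alpha)|$ over all $\alpha\in[-1/2,1/2]$ with $\|\alpha w+\theta r\|\le\rho$, and let $m(\theta)=0$ if there is no such $\alpha$.
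\end{definition}

The minimum exists because $\|\alpha w+\theta r\|$ is continuous and $1$-periodic in $\alpha$. The function $D$ is even and subadditive, and $D(\theta)\le W|\theta|$. Consequently,
\begin{equation}
\label{eq:D}
|D(\theta+\eta)-D(\eta)|\le D(\theta)\le W|\theta|\qquad\text{for all }\theta,\eta.
\end{equation}
In particular, $D$ is continuous and $D(0)=0$.

\begin{lemma}
\label{lem:I}
For every $\theta$,
\[
I(\theta)\le\frac{2}{\rho Q}\,m(\theta)\,e^{-D(\theta)^2/2}+6e^{-\rho^2}.
\]
\end{lemma}

\begin{proof}
Write $d(\alpha)=\|\alpha w+\theta r\|$, and let $\alpha_0$ minimize $d$. The points $\alpha$ with $d(\alpha)>\rho$ contribute at most $6e^{-\rho^2}$, by (\ref{eq:phihat}).

If $d(\alpha)\le\rho$, then $\|(\alpha-\alpha_0)w\|\le d(\alpha)+d(\alpha_0)\le2d(\alpha)<4\rho$. So (\ref{eq:decode}) gives $d(\alpha)\ge2\rho Q\|\alpha-\alpha_0\|$. Since also $d(\alpha)\ge D(\theta)$, we have
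\[
d(\alpha)^2\ge\tfrac12D(\theta)^2+2\rho^2Q^2\|\alpha-\alpha_0\|^2.
\]
The lemma follows because $\int_{\mathbb{R}}e^{-2\rho^2Q^2z^2}\,dz\le2/(\rho Q)$.
\end{proof}

Let $\theta^*$ be the least $\theta\in[0,1]$ with $D(\theta)=\rho$, and let $\theta^*=1$ if there is none. By continuity, $D\le\rho$ on $[0,\theta^*]$. If $\theta^*<1$, then $D(\theta^*)=\rho$, and (\ref{eq:D}) gives $\theta^*\ge\rho/W\ge2^{-B}$.

\subsection{The low frequencies}
\label{sec:low}

Below $\theta^*$, the gate can resonate only with very small $\alpha$, where $\hat\phi$ nearly vanishes.

\begin{lemma}
\label{lem:low}
If $0\le\theta\le\theta^*$, then $m(\theta)\le2\pi/n$.
\end{lemma}

\begin{proof}
Let $\alpha\in[-1/2,1/2]$ satisfy $\|\alpha w+\theta r\|\le\rho$. Put $\theta_j=j\theta/W$ for $j=0,\ldots,W$. Since $D(\theta_j)\le\rho$, we can choose real numbers $\alpha_0,\ldots,\alpha_W$ with
\[
\alpha_0=0,\qquad\alpha_W=\alpha,\qquad\|\alpha_jw+\theta_jr\|\le\rho\quad\text{for all }j.
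\]
We have $\|(\theta/W)r\|\le1\le\rho$. So the triangle inequality gives $\|(\alpha_{j+1}-\alpha_j)w\|\le3\rho$, and (\ref{eq:decode}) gives $\|\alpha_{j+1}-\alpha_j\|\le1/Q$. Summing over $j$ yields $|\alpha|=\|\alpha\|\le W/Q$. By (\ref{eq:phihat}), $|\hat\phi(\alpha)|\le2\pi NW/Q\le2\pi/n$.
\end{proof}

\subsection{The high frequencies}
\label{sec:high}

Above $\theta^*$, resonance is rare. This is where the factor $1/\sqrt n$ comes from.

\begin{lemma}
\label{lem:high}
We have
\[
\int_{\theta^*}^1e^{-D(\theta)^2/2}\,\frac{d\theta}{\theta}\le\frac{40B}{\rho}.
\]
\end{lemma}

\begin{proof}
We may assume that $\theta^*<1$, so that $D(\theta^*)=\rho$. We first bound the measure of the level sets of $D$.

\begin{claim}
\label{clm:pack}
Let $\Theta\ge\theta^*$ and $\lambda>0$. The set $A=\{\theta\in[0,\Theta]:D(\theta)\le\lambda\}$ has measure at most $6\lambda\Theta/\rho$.
\end{claim}

\begin{proof}
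Let $J=\lfloor\rho/(3\lambda)\rfloor$. By the intermediate value theorem, there are $\eta_0,\ldots,\eta_J\in[0,\theta^*]$ with $D(\eta_j)=3j\lambda$. By (\ref{eq:D}), the values of $D$ on the translate $A+\eta_j$ lie in $[(3j-1)\lambda,(3j+1)\lambda]$. These $J+1$ translates are therefore pairwise disjoint, and they all lie in $[0,2\Theta]$. So $A$ has measure at most $2\Theta/(J+1)\le6\lambda\Theta/\rho$.
\end{proof}

Group the points of $[0,\Theta]$ according to the least positive integer $\lambda$ with $D(\theta)\le\lambda$. For every $\Theta\ge\theta^*$, Claim~\ref{clm:pack} gives
\[
\int_0^\Theta e^{-D(\theta)^2/2}\,d\theta\le\frac{6\Theta}{\rho}\sum_{\lambda\ge1}\lambda e^{-(\lambda-1)^2/2}\le\frac{20\Theta}{\rho}.
\]
Since $\theta^*\ge2^{-B}$, the $B$ intervals $[2^j\theta^*,2^{j+1}\theta^*]$ with $0\le j<B$ cover $[\theta^*,1]$. On the $j$th interval, apply the last bound with $\Theta=2^{j+1}\theta^*$ and use $1/\theta\le2/\Theta$. Each interval contributes at most $40/\rho$, and the lemma follows.
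\end{proof}

\subsection{Putting it together}
\label{sec:together}

We substitute Lemma~\ref{lem:I} into (\ref{eq:num}) and split the main term at $\theta^*$. On $[0,\theta^*]$ we use Lemma~\ref{lem:low}. On $[\theta^*,1]$ we use Lemma~\ref{lem:high} together with $m(\theta)\le6$. Since $\int_0^1\min\{W,1/\theta\}\,d\theta=1+\ln W\le2B$, we obtain
\[
\big|\E_x[h(x)\phi(w\cdot x)]\big|\le\frac{4}{\rho Q}\left(2B\cdot\frac{2\pi}{n}+6\cdot\frac{40B}{\rho}\right)+24Be^{-\rho^2}=O\left(\frac{B}{Qn}\right).
\]
The last step uses $\rho=\sqrt n/112$ and $e^{-\rho^2}\le Q^{-2}\le1/(Qn)$.

\paragraph{The advantage.} By (\ref{eq:ratio}) and Lemma~\ref{lem:Z}, every $B$-bit threshold function $h$ satisfies
\begin{equation}
\label{eq:final}
\Big|\E_{x\sim\mu}[f(x)h(x)]\Big|\le O\left(\frac{B}{Qn}\right)\cdot\frac{56Q\sqrt n}{L}=O\left(\frac{B}{L\sqrt n}\right).
\end{equation}
Neither $f$ nor $\mu$ depends on $h$, and Corollary~\ref{cor:weights} computes $w$ in polynomial time. This completes the proof of Theorem~\ref{thm:main}.

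\paragraph{The circuit.} Let $h_1,\ldots,h_s$ be a $B$-bit simulation of $f$. The quantity $f(x)\sum_jh_j(x)$ is a positive integer for every $x$, so its expectation under $\mu$ is at least $1$. By (\ref{eq:final}), this expectation is $O(sB/(L\sqrt n))$. Hence $s=\Omega(\sqrt n\,L/B)$. The final sentence of Theorem~\ref{thm:circuit} follows by taking $L=O(n\log n)$ in the upper bound, as in Remark~\ref{rem:L}, and $L=\lfloor cn\rfloor$ in the lower bound. This completes the proof of Theorem~\ref{thm:circuit}.

\end{document}
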